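\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[hcentering, hscale=0.72, vscale=0.78]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{notat}{Notation}
\swapnumbers
\newtheorem{step}{Step}

\newlist{enumthm}{enumerate}{1}
\setlist[enumthm,1]{label=\textup{(\roman*)}}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Gsc}{\mathbf{G}_{\mathrm{sc}}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
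\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Ce}{\mathbf{C}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sz}{Sz}

\begin{document}
\title{Groups with Nearly Anticentral Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  A finite group $G$ is solvable as soon as one of its elements has a
  centralizer of order less than $\frac43\abs{G:G'}$, and the constant
  $\frac43$ is best possible. More generally, if a normal subgroup $N$
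  involves $k$ nonabelian chief factors of $G$, then a conjugacy class
  covers at most the fraction $(3/4)^k$ of a coset of $N$. We list the
  simple groups that can occur in $N$ when the fraction exceeds $3/7$,
  and find asymptotically what the other simple groups contribute.
  The proofs depend on the classification of finite simple groups.
\end{abstract}
\maketitle

\section{Definition}
In what follows, $N$ is a normal subgroup of a finite group $G$.

\begin{prop}\label{dens}
  For every $x\in G$,
  \[ \frac{\abs{x^G\cap xN}}{\abs{N}}
     =\frac{\abs{\Ce_{G/N}(xN)}}{\abs{\Ce_G(x)}}. \]
\end{prop}
\begin{proof}
  The $\abs{G:\Ce_G(x)}$ conjugates of $x$ are spread evenly over
  $\abs{G/N:\Ce_{G/N}(xN)}$ cosets of $N$.
\end{proof}

\begin{defi}
  The number in Proposition~\ref{dens} is the \emph{density}
  $\delta(G,N,x)$ of $x$, or of its class. The \emph{distribution} of
  $xN$ is the list of the densities of the classes of $G$ that meet
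  $xN$. If $S$ is a nonabelian simple group and $x\in\aut S$, we write
  $\delta(x)=\delta(\aut S,S,x)$, and we put
  \[ \mu(S)=\min\{1/\delta(x)\mid x\in\aut S\}. \]
\end{defi}

If $M\leq N$ is also normal in $G$, the proposition gives
\begin{equation}\label{mult}
  \delta(G,N,x)=\delta(G/M,N/M,xM)\,\delta(G,M,x).
\end{equation}
For $N=G'$ the density is $\abs{G:G'}/\abs{\Ce_G(x)}$, so the elements
of density $1$ are the \emph{anticentral} elements of
Ladisch~\cite{lad}. His main theorem says that a group with such an
element is solvable. Guralnick and Navarro~\cite{gn} proved for
arbitrary $N$ that density $1$ forces $N$ to be solvable.
Bors~\cite{bors} introduced and estimated the number $1/\mu(S)$ in
order to show that a group is solvable if more than $18/19$ of its
elements lie in one automorphism orbit. His method applies to cosets
too, so the existence of some threshold below $1$ should be credited to
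him. We show in Theorem~\ref{main} that the exact threshold is $3/4$,
both for $N=G'$ and in general. Together with Theorem~\ref{simple}, it
also describes the nonabelian chief factors that are possible at
smaller densities.

\section{Examples}
All large densities will be traced back to the first example.

\begin{example}\label{table}
  Let $L$ be $\PGL_2(q)$ with $q\in\{2,3,5,9\}$, or $\PGU_3(2)$. Let
  $N$ be $\PSL_2(q)$ or $\PSU_3(2)$, and let $G$ be the extension of
  $L$ by the field automorphisms. The following are the cosets of $N$
  in $L$ that contain elements of density greater than $3/7$. The last
  column gives the orders of those elements.
  \[
  \begin{array}{llll}
    L & \text{coset} & \text{distribution} & \text{order}\\ \hline
    \PGL_2(2) & N      & 1/2,\ 1/3,\ 1/6        & 2\\
    \PGL_2(3) & N      & 2/3,\ 1/4,\ 1/12       & 3\\
    \PGL_2(3) & \neq N & 1/2,\ 1/2              & 2,\ 4\\
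    \PGL_2(5) & \neq N & 1/2,\ 1/3,\ 1/6        & 4\\
    \PGL_2(9) & \neq N & 1/2,\ 2/5,\ 1/10       & 8\\
    \PGU_3(2) & N      & 3/4,\ 1/8,\ 1/9,\ 1/72 & 4\\
    \PGU_3(2) & \neq N & 1/2,\ 1/3,\ 1/6        & 6
  \end{array}
  \]
\end{example}
\begin{proof}
  For $q=2,3,5$ we have $G=\Sym(3)$, $\Sym(4)$, $\Sym(5)$. For $q=9$,
  no order is shared by more than $2/5$ of the elements of
  $N=\Alt(6)$. The other coset consists of three $G$-classes, with
  $180$, $144$ and $36$ elements of order $8$, $10$ and $2$.

  In the unitary case, $N$, $L$ and $G$ are the affine groups
  $3^2{:}Q_8$, $3^2{:}\SL_2(3)$ and $3^2{:}\GL_2(3)$. An element of
  even order in $\SL_2(3)$ fixes no nonzero vector, so the nine affine
  maps above it are conjugate. Above an element of order $3$ there are
  three conjugate maps with a fixed point and six conjugate maps
  without. The classes of $\SL_2(3)$ now give the last two rows. In
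  particular, $54$ of the $72$ elements of $N$ form one class.
\end{proof}

\begin{example}\label{sharp}
  In each of the following groups $G'$ is simple, and there is an
  element $a$ with $\Ce_G(a)=\gen{a}$ of the stated order~\cite{atlas}.
  \[
  \begin{array}{lccc}
    G & \text{order of }a & \abs{G:G'} & \abs{\Ce_G(a)}/\abs{G:G'}\\ \hline
    \PSL_3(4).6     & 8 & 6 & 4/3\\
    \aut(\Alt(6))   & 6 & 4 & 3/2\\
    \aut(\PSL_2(8)) & 6 & 3 & 2\\
    \aut(\PSL_2(8)) & 7 & 3 & 7/3
  \end{array}
  \]
  We shall derive the first row from Example~\ref{table} in
  Example~\ref{family}.
\end{example}

\begin{example}\label{prod}
  Suppose that $\abs{\Ce_G(a)}=t\abs{G:G'}$. The corresponding ratio
  for $(a,\dots,a)\in G^k$ is $t^k$. In the wreath product
  $G\wr\gen{z}$, where $z$ is an $m$-cycle, the ratio for
  $(a,1,\dots,1)z$ is again $t$, since both numbers are multiplied by
  $m$. Thus the ratio $4/3$ already allows any number of nonabelian
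  composition factors, and it is the chief factors that have to be
  counted.
\end{example}

\section{Descent}
For groups of Lie type, field automorphisms can be removed without
changing densities. This is a form of Shintani descent. Its
description by commuting pairs is taken from Deshpande~\cite{desh} and
Harper~\cite{harper}. We have to keep track also of the cosets of the
simple group and of fusion under all automorphisms.

\begin{notat}
  Let $\bG$ be a simple algebraic group of adjoint type and rank $r$
  over $\overline{\FF}_p$. Let $\Gsc$ be its simply connected cover and
  $Z=\Z(\Gsc)$, so that $\bG=\Gsc/Z$ as abstract groups. Let $\varphi$
  be the standard $p$-Frobenius map and $\Gamma$ the group of standard
  algebraic graph automorphisms. Put $A=\gen{\varphi}\times\Gamma$,
  except for types $B_2$, $F_4$ with $p=2$ and $G_2$ with $p=3$. There
  $\Gamma=1$ and we put $A=\gen{\psi}$, where $\psi$ is the special
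  isogeny with $\psi^2=\varphi$. We form the abstract semidirect
  products $\bG A$ and $\Gsc A$, and write $\tilde a$ for a preimage in
  $\Gsc A$ of $a\in\bG A$. The \emph{degree} is the homomorphism
  $\bG A\to\frac12\mathbb{Z}$ with kernel $\bG\Gamma$ that sends
  $\varphi$ to $1$. For $F\in A$ of positive degree, let
  \[ S_F=O^{p'}(\bG^F),\qquad X_F=\Ce_{\bG A}(F)/\gen{F}. \]
  For $x\in\Ce_{\bG A}(F)$ we abbreviate $\delta(X_F,S_F,x\gen{F})$ to
  $\delta(F,x)$.
\end{notat}

The letters $F$ and $F_0$ always denote elements of $A$ of positive
degree. We use three standard facts \cite[Sections~2.1, 2.2,
2.5]{gls}, \cite[\S\S10--12]{st}.
\begin{enumerate}[label=(\alph*)]
\item The elements of $\bG F$ are conjugate under $\bG$
      (Lang--Steinberg).
\item The map $g\mapsto[F,\tilde g]$ induces an isomorphism
      $\bG^F/S_F\to Z/[Z,F]$ that commutes with $\Ce_A(F)$.
\item Every simple group of Lie type other than the Tits group is some
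      $S_F$, and $X_F=\aut S_F$ when $S_F$ is simple.
\end{enumerate}
We allow $S_F$ to be nonsimple, and even solvable.

By a \emph{pair} we mean a pair $(a,b)$ of commuting elements of
$\bG A$, not both of degree $0$. Let $\bar a,\bar b$ be their images
in $A$, and put
\[ H=\gen{\bar a,\bar b},\qquad
   \kappa=[\tilde a,\tilde b]\,[Z,H]\in Z/[Z,H]. \]
As $Z/[Z,H]$ is central in $\Gsc H/[Z,H]$, the element $\kappa$ does
not depend on the preimages and is unchanged when the pair is
conjugated by $\bG$. We call $(\bar a,\bar b,\kappa)$ the \emph{type}
of the pair. Let $E$ be the stabilizer of $\kappa$ in $\Ce_A(H)$, and
put
\[ c=\abs{\Ce_{\bG}(\gen{a,b})},\qquad d=\abs{Z:[Z,H]},\qquad
   e=\abs{E:H}. \]
Two pairs are \emph{equivalent} if they are related by conjugation
under $\bG$ and the moves
\[ (a,b)\mapsto(b,a),\qquad (a,b)\mapsto(a,b^{-1}),\qquad
   (a,b)\mapsto(a,ab). \]
The moves generate an action of $\GL_2(\mathbb{Z})$. They preserve
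$\gen{a,b}$ and replace $\kappa$ by $\kappa^{\pm1}$, so equivalent
pairs have the same $H$, $c$, $d$ and $e$.

\begin{prop}\label{descent}
  For every pair $(F,x)$,
  \[ d/c\leq\delta(F,x)\leq de/c. \]
  If $(F,x)$ is equivalent to $(F_0,v)$, then
  $\delta(F,x)=\delta(F_0,v)$, and the cosets $xS_F$ and $vS_{F_0}$
  have the same distribution.
\end{prop}
\begin{proof}
  Let $\mathcal P$ be the set of all pairs of the same type as
  $(F,x)$. Give each $\bG$-orbit on $\mathcal P$ the weight $d/c$,
  computed for a pair in that orbit. Divide $\mathcal P$ into blocks
  according to conjugacy under $\bG A$. We claim that the blocks
  correspond to the classes of $X_F$ that meet $xS_F$, and that the
  density of a class is the total weight of its block.

  Let $\sigma=\bar x$ and
  $Y=\{y\in\bG^F\sigma\mid(F,y)\in\mathcal P\}$. By~(a), the
  $\bG$-orbits on $\mathcal P$ correspond to the $\bG^F$-classes in
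  $Y$. For $y=g\sigma$, the invariant $\kappa$ of $(F,y)$ is the image
  of $[F,\tilde g]$. So by~(b) we have $\abs{Y}=\abs{\bG^F}/d$, and $Y$
  is a union of cosets of $S_F$ which $\bG^F$ permutes transitively by
  conjugation. The $\bG^F$-class of $y$ therefore fills the fraction
  $d/\abs{\Ce_{\bG^F}(y)}$ of $Y$, and the same fraction of $xS_F$.
  Two elements of $Y$ have the same degree. Hence they are conjugate
  in $X_F$ exactly when they are conjugate in $\Ce_{\bG A}(F)$, that
  is, when their pairs lie in the same block. This proves the claim.

  The blocks are the orbits of $\bG E$ on $\mathcal P$, and
  $\bG H=\bG\gen{a,b}$ stabilizes the $\bG$-orbit of any
  $(a,b)\in\mathcal P$. So a block consists of at most $e$ orbits, all
  of the same weight, and the inequalities follow. Finally, a move
  maps the set of all pairs of one type bijectively onto the set of
  all pairs of another type. It commutes with conjugation and
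  preserves weights, so the claim yields the last assertion.
\end{proof}

Call a pair $(F_0,v)$ \emph{reduced} if $v\in\bG^{F_0}\gamma$ with
$\gamma\in\Gamma$, and either $\gamma=1$ or $F_0$ is a power of
$\varphi$.

\begin{lem}\label{reduce}
  \leavevmode
  \begin{enumthm}
  \item Every pair $(F,x)$ is equivalent to a reduced pair $(F_0,v)$.
        The order of $v$ divides the order of $x$ in $X_F$, and
        $\gen{F_0,\gamma}$ contains $\gen{F}$ with cyclic quotient.
  \item Let $(F_0,v)$ be reduced and $F=F_0^n\gamma^j$, where $n$ and
        $j$ are coprime positive integers. Then $(F_0,v)$ is
        equivalent to a pair $(F,x)$. If $j=1$, we may take
        $x\in\bG^FF_0$.
  \end{enumthm}
\end{lem}
\begin{proof}
  The Euclidean algorithm, applied to the degrees, leads from $(F,x)$
  to a pair $(a,b)$ with $\deg a>0=\deg b$. Let $\gamma=\bar b$. If
  $\gamma\neq1$, then $\Ce_\Gamma(\gamma)=\gen{\gamma}$, so after
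  multiplying $a$ by a power of $b$ we have $\bar a\in\gen{\varphi}$.
  By~(a), the pair is now $\bG$-conjugate to a reduced one. The finite
  group $\gen{b}$ embeds in $\gen{F,x}/\gen{F}$, and
  $\gen{F_0,\gamma}=H=\gen{F,\bar x}$. This proves~(i).

  In~(ii), moves lead to a pair with first entry $F_0^nv^j\in\bG F$,
  and for $j=1$ to the pair $(F_0^nv,F_0)$. Now apply~(a).
\end{proof}

\begin{example}\label{family}
  Take $\gamma=1$ and $j=1$ in~(ii), and suppose that $S_F$ is simple.
  Let $G=\bG^F\gen{x}\leq\aut S_F$. Then $\abs{G:\bG^F}=n$, so
  $\abs{\Ce_G(x)}=nc$, while $\abs{G:G'}=nd$ by~(b). If $v$ has order
  $4$ in $\bG^{F_0}=\PGU_3(2)$, then $c=4$ and $d=3$. Thus for every
  $n\geq2$ we obtain
  \[ \abs{\Ce_G(x)}=4n,\qquad\abs{G:G'}=3n. \]
  Here $x$ has order $4n$, and $S_F$ is $\PSL_3(2^n)$ for even $n$ and
  $\PSU_3(2^n)$ for odd $n$.
\end{example}

\section{Centralizers}
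In this section $(F,v)$ is a reduced pair, with $v\in\bG^F\gamma$,
$f=\deg F$ and $q=p^f$. So $c=\abs{\Ce_{\bG^F}(v)}$, and $q$ is an
integer except for the Suzuki and Ree groups. Let $r_\gamma$ be the
number of orbits of $\gamma$ on the nodes of the Dynkin diagram. Then
$r_\gamma\geq r/2$.

If $\gamma=1$, then $d=\abs{\bG^F:S_F}$ and $de\leq\abs{X_F:S_F}$. The
last number is given by the usual formula for the order of the outer
automorphism group. In particular $de\leq2f(r+1)$, except for
untwisted $D_4$, where $de\leq6f\gcd(2,q-1)^2$.

If $\gamma\neq1$, then $\Ce_A(H)=\gen{\varphi,\gamma}$, so $e\leq f$.
Either $Z$ is cyclic and inverted by $\gamma$, or $Z$ is a four-group
on which $\gamma$ acts nontrivially. Hence $d\leq2$, and $d=1$ if
$\abs{Z}$ is odd or $\gamma$ has order $3$.

\begin{notat}
  Write $v=sw$, where $s$ is the $p'$-part and $w$ the $p$-part of $v$,
  and let $m=\abs{\gen{s}\cap\bG}$. The group $\bK=\Ce_{\bG}(s)^\circ$
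  is reductive. Let $l$ be the number of orbits of $w$ on the nodes of
  its Dynkin diagram, and let $\bT$ be the largest subtorus of
  $\Z(\bK)$ centralized by $w$.
\end{notat}

\begin{lem}\label{cent}
  \leavevmode
  \begin{enumthm}
  \item We have $\dim\bT+l=r_\gamma$, $c\geq\abs{\bT^F}q^l$ and
        $c\geq mq^l$.
  \item We have $c\geq(q-1)^{r_\gamma}$. If $q$ is an integer, then
        $c\geq q(q-1)^{r_\gamma-1}$, unless $\bK$ is a torus and $\bT$
        is split of dimension $r_\gamma$.
  \item If $\gamma=1$, then $m$ is at least the sum of the $r+1-l$
        smallest marks of the extended Dynkin diagram of $\bG$.
  \end{enumthm}
\end{lem}
\begin{proof}
  (i) If $w$ normalizes a Borel subgroup of $\bK$, then its fixed
  points on the torus quotient of that subgroup have dimension
  $\dim\bT+l$. Now $v$ normalizes a Borel subgroup $\bB$ of $\bG$, and
  $s$ normalizes a maximal torus $\bT_0$ of $\bB$ \cite[\S7]{st}. Then
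  $\Ce_{\bB}(s)^\circ$ is a $w$-stable Borel subgroup of $\bK$ with
  maximal torus $\Ce_{\bT_0}(s)^\circ$ \cite[Th\'eor\`eme~1.8]{dm}. So
  $\dim\bT+l$ is the dimension of the fixed points of $v$ on
  $\bB/R_u(\bB)$, which is $r_\gamma$.

  The number of $F$-stable Borel subgroups of $\bK$ is prime to $p$,
  so $w$ normalizes one of them. Let $\bU$ be its unipotent radical,
  and let $\bar\bU$ be the quotient of $\bU$ by the product of the
  nonsimple root groups. The $p$-element $w$ permutes the simple root
  groups in $\bar\bU$, and a power of $w$ that normalizes one of them
  centralizes it. So the fixed points of $w$ form a vector group of
  dimension $l$. Since an automorphism has at least as many fixed
  points on a finite group as on a quotient, we get
  $\abs{\Ce_{\bU^F}(w)}\geq\abs{\Ce_{\bar\bU^F}(w)}=q^l$. The
  centralizer of $v$ in $\bG^F$ contains this $p$-group and the
  $p'$-groups $\bT^F$ and $\gen{s}\cap\bG$.

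  (ii) The eigenvalues of $F$ on the character group of $\bT$ have
  absolute value $q$, so $\abs{\bT^F}\geq(q-1)^{\dim\bT}$. Let $q$ be
  an integer. Then $\abs{\bT^F}$ is a product of values $\Phi_n(q)$ of
  cyclotomic polynomials of total degree $\dim\bT$, and $\bT$ is split
  if only $\Phi_1$ occurs. We recall the inequality
  \begin{equation}\label{cyc}
    \Phi_n(q)\geq(1-1/q)\,q^{\deg\Phi_n}.
  \end{equation}
  Indeed, $\Phi_n(q)/q^{\deg\Phi_n}$ is a product of factors
  $(1-q^{-j})^{\pm1}$ with distinct $j$. For $n>1$ the two smallest $j$
  have opposite exponents, and $\prod_{i>j}(1-q^{-i})\geq1-q^{-j}$.
  From \eqref{cyc} and $\Phi_2(q)=q+1$ we get
  $\Phi_n(q)\geq q(q-1)^{\deg\Phi_n-1}$ for $n>1$. Now use~(i).

  (iii) Here $w\in\bK$, so $l$ is the semisimple rank of $\bK$. We use
  Kac coordinates. Write $s=y(\zeta)$, where $y$ is a cocharacter of a
  maximal torus and $\zeta$ has order $m$. Using the affine Weyl group
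  and conjugating $s$, move $y/m$ into the closed fundamental alcove.
  The roots $\alpha_0,\dots,\alpha_r$ of the extended diagram then
  satisfy $\alpha_i(s)=\zeta^{n_i}$ with integers $n_i\geq0$ and
  $\sum a_in_i=m$, where the $a_i$ are the marks. The $\alpha_i$ with
  $n_i=0$ are linearly independent roots of $\bK$, so there are at
  most $l$ of them.
\end{proof}

We recall the shape of $\bK$ when $\bG$ is classical with natural
module $V$, $q$ is an integer and $\gamma^2=1$. Then $s$ is
represented by a semisimple linear map or similarity $g$ of $V$,
unless $\bG$ has type $A$ and $s\notin\bG$. In that case $p$ is odd
and $s$ is the duality defined by a nondegenerate bilinear form over
$\FF_q$. We then define $g$ by $(x,y)=(y,gx)$. This map represents
$s^{\pm2}$, so it is semisimple, and its eigenspaces $V_\lambda$ and
$V_{\lambda'}$ are orthogonal unless $\lambda\lambda'=1$. Hence $\bK$
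is the image of
\begin{equation}\label{form}
  \SO(V_1)\times\Sp(V_{-1})\times
  \prod_{\{\lambda,\lambda^{-1}\},\ \lambda\neq\pm1}\GL(V_\lambda).
\end{equation}
In all cases $\bK$ is, up to scalars, a product of general linear
groups on eigenspaces of $g$ and of at most two orthogonal or
symplectic groups.

\begin{prop}\label{list}
  If $\delta(F,v)>3/7$, then $\gamma=1$ and $vS_F$ is one of the
  cosets listed in Example~\ref{table}.
\end{prop}
\begin{proof}
  By Proposition~\ref{descent}, we have
  \begin{equation}\label{small}
    c<\tfrac73\,de.
  \end{equation}

  \begin{step}\label{satlas}
    The coset $vS_F$ is not one of the groups $\PSL_2(4)$, $\PSL_3(2)$,
    $\Sp_4(2)$, $\Sz(8)$, $\Omega_8^+(2)$, $\mathrm{P}\Omega_8^+(3)$,
    nor a coset of $\PSL_3(4)$ in $\PGL_3(4)\Gamma$.
  \end{step}
  In these cosets no order is shared by more than $3/7$ of the
  elements~\cite{atlas}. For the first four groups the largest
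  proportions are $2/5$, $1/3$, $1/3$ and $3/7$. For the cosets of
  $\PSL_3(4)$ the largest is $2/5$, at order $5$, $15$ or $10$. In both
  orthogonal groups, the orders divisible by $5$ account for $9/25$ of
  the elements and those divisible by $7$ for another $1/7$. Order $9$
  in $\Omega_8^+(2)$ accounts for $1/9$, and order $13$ in
  $\mathrm{P}\Omega_8^+(3)$ for $2/13$. Less than $2/5$ remains.

  \begin{step}\label{ssuz}
    The number $q$ is an integer.
  \end{step}
  Otherwise $\gamma=1$ and $de\leq2f$. If $2f=1$, then $c\leq2$, which
  is impossible in a group of order divisible by $4$. If $2f\geq3$,
  then $(q-1)^r\geq\frac73\cdot2f$ except for $\Sz(8)$. Both this
  inequality and the exception are excluded, by \eqref{small} and
  Step~\ref{satlas}.

  \begin{step}
    We have $\gamma=1$.
  \end{step}
  Suppose not, and first let $q\geq3$. Then
  $(q-1)^{r_\gamma}<\frac73df$ leaves only type $A_2$ with
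  $q\in\{3,4\}$ and type $A_3$ with $q=3$. By Step~\ref{satlas}, $q=3$.
  Now $de\leq2^{r_\gamma-1}$, so $c<3\cdot2^{r_\gamma-1}$. As $\bK$ has
  rank $r_\gamma$ by~\eqref{form}, Lemma~\ref{cent}(ii) shows that
  $\bK$ is a split torus. In~\eqref{form} we then have $V_{-1}=0$ and
  $\dim V_1\leq2$. Any other nonzero $V_\lambda$ is a weight space of a
  split torus, so it is defined over $\FF_3$, which is impossible for
  $\lambda\neq\pm1$. This contradicts $\dim V\geq3$.

  So $q=2$, $de=1$ and $c\leq2$. By Lemma~\ref{cent}(i), $m=1$ and
  $l\leq1$. If $\gamma$ has order $3$, then $s$ is an outer
  automorphism of order $3$. Then $\bK$ has type $G_2$ or $A_2$
  \cite[Section~4.7]{gls} and contains $w$, so $l=2$, a contradiction.
  If $\gamma$ has order $2$, then $s=1$ and $r_\gamma=l=1$. Thus
  $\bG^F\gen{\gamma}\cong\PGL_2(7)$, where the outer elements have
  $c\in\{3,4,6\}$, again a contradiction.

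  \begin{step}\label{sunit}
    The group $\bG^F$ is neither $\PGU_4(3)$ nor $\PGU_n(2)$ with
    $n\geq6$.
  \end{step}
  Lift $v$ to $h\in\GU_n(q)$, and let $c'$ be the order of the
  centralizer of $h$. Then $c\geq c'/(q+1)$. The centralizer of the
  semisimple part of $h$ is a product of groups $\GU_i(q^j)$, $j$ odd,
  and $\GL_i(q^{2j})$, which act on subspaces of dimension $ij$ and
  $2ij$. Using centres and Sylow $p$-subgroups as in
  Lemma~\ref{cent}(i), we see that these factors contribute at least
  \[ (1+q^{-j})\,q^{ij}\qquad\text{and}\qquad(1-q^{-2j})\,q^{2ij} \]
  to $c'$. A factor $\GL_i(q^2)$ belongs to a pair of distinct
  eigenvalues $\lambda,\lambda^{-q}\in\FF_{q^2}$.

  For $q=2$ there is no such pair. So $c\geq15^{n/4}/3>14$, while
  $de\leq6$. For $\PGU_4(3)$ we have $de\leq8$. If all factors have
  the form $\GL_i(9)$, then $c'\geq64$, and $\lambda^{-3}=-\lambda$ for
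  every eigenvalue. Then $h$ is conjugate to $-h$, and
  $c\geq2c'/4\geq32$. Otherwise $c'\geq80$ and $c\geq20$. Each case
  contradicts~\eqref{small}.

  \begin{step}
    If $r\geq2$, then $q=2$.
  \end{step}
  For $q\geq5$ we have $de/(q-1)^r\leq6f/(q-1)^2\leq3/8$.

  Let $q=4$. Then $de\leq4$ for $r=3$ and $de\leq20$ for $r\geq4$, so
  $c\geq3^r$ forces $r=2$. As $\PGL_3(4)$ has been excluded,
  $de\leq4$ and $c<12$. By Lemma~\ref{cent}(ii), $\bK$ is a split
  maximal torus. So the type is $B_2$ or $G_2$, $s^3=1$, and no root
  is trivial on $s$. But there are roots $\beta$, $\alpha$,
  $\alpha+\beta$, $\alpha+2\beta$, and one of these must be trivial on
  $s$.

  Let $q=3$. If $\bK$ were a split maximal torus, then $s^2=1$, and
  one of three roots $\alpha$, $\beta$, $\alpha+\beta$ would be trivial
  on $s$. Hence $c\geq3\cdot2^{r-1}$. On the other hand
  $de\leq2^{r-1}$, except possibly for $\PGU_4(3)$ and untwisted $D_4$.
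  The former was excluded in Step~\ref{sunit}. In the latter case
  $v\notin S_F$ by Step~\ref{satlas}. So $\kappa$ is a nontrivial
  element of the four-group $Z$, whence $e=2$ and $de=2^{r-1}$. Thus
  $de/c\leq1/3$, contrary to~\eqref{small}.

  \begin{step}
    If $r\geq2$, then $\bG^F=\PGU_3(2)$.
  \end{step}
  In rank $2$, the only other group left is $G_2(2)$. There $de=1$,
  and $c\geq3$ as in Step~\ref{ssuz}. Let $r\geq3$. By
  Lemma~\ref{cent}, $c\geq m2^l$, where $m$ is odd and $m\geq r+1-l$.
  Hence $c\geq5$ and $de\geq3$. After Steps~\ref{satlas}
  and~\ref{sunit}, this leaves ${}^3D_4(2)$ with $de\leq3$ and
  ${}^2E_6(2)$ with $de\leq6$. The marks $1,1,1,1,2$ of $D_4$ give
  $c\geq7$. The marks $1,1,1,2,2,2,3$ of $E_6$ give $c\geq16$ if $l>0$,
  and $c\geq13$ if $l=0$. When $l=0$, the torus $\bT$ is maximal, so
  $\bT^F$ covers the group $\bG^F/S_F$ of order $3$, and $c\geq15$.
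  In each case \eqref{small} fails.

  \smallskip
  Finally, let $r=1$. Then $q-1<\frac73f\gcd(2,q-1)$, so
  $q\in\{2,3,4,5,9\}$, and $q\neq4$ by Step~\ref{satlas}.
\end{proof}

For $\gamma=1$, centralizer bounds more precise than the next one are
due to Fulman and Guralnick~\cite{fg}. The cosets with $\gamma\neq1$
are needed because they often determine the size of $\mu(S)$.

\begin{prop}\label{asym}
  \leavevmode
  \begin{enumthm}
  \item As $q^r\to\infty$, we have
        $1/\delta(F,v)\geq q^{(1-o(1))r_\gamma}$, uniformly for all
        reduced pairs.
  \item For every $\gamma\in\Gamma$ there is $v\in\bG^\varphi\gamma$
        with $1/\delta(\varphi,v)=O(p^{r_\gamma})$, where the implied
        constant is absolute.
  \end{enumthm}
\end{prop}
\begin{proof}
  (i) Since $de\leq6fr\leq6\log_2q^r$, it suffices to prove the bound
  for $c$. When $q\to\infty$, it follows from Lemma~\ref{cent}(ii). So
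  let $q$ be fixed and $r\to\infty$. Then $\bG$ is classical and
  $F^2=\varphi^{2f}$. By \eqref{cyc} and Lemma~\ref{cent}(i), we only
  have to show that the number of cyclotomic factors in $\abs{\bT^F}$
  is $o(r)$. This number is the composition length of
  $X(\bT)\otimes\mathbb{Q}$ under $F$. It does not decrease if we
  replace $\bT$ by $\Z(\bK)^\circ$ and $F$ by $F^2$.

  Choose the map $g$ in the description of $\bK$ to be fixed by $F^2$.
  Up to isogeny and a factor of dimension at most $2$, the torus
  $\Z(\bK)^\circ$ is a subquotient of the torus of all maps that are
  scalar on each eigenspace of $g$. Now $F^2$ permutes the eigenspaces
  by $\lambda\mapsto\lambda^{q^2}$. An orbit of length $j$ contributes
  one cyclotomic factor for each divisor of $j$, so at most
  $2\sqrt{j}$ factors. There are at most $q^{2j}$ orbits of length $j$,
  and the lengths add up to at most $2r+1$. So the total is $o(r)$.

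  (ii) Let $y\in\Ce_{\bG^\varphi}(\gamma)$ have order prime to that of
  $\gamma$, and put $v=y\gamma$. Then $1/\delta(\varphi,v)\leq c$, and
  $c$ is the order of the centralizer of $y$ in
  $\Ce_{\bG^\varphi}(\gamma)$. If $p$ does not divide the order of
  $\gamma$, then $\Ce_{\bG}(\gamma)$ is a simple adjoint group of rank
  $r_\gamma$. We take for $y$ a regular unipotent element of this
  group. Its centralizer is unipotent of dimension $r_\gamma$ with a
  bounded number of components, so $c=O(p^{r_\gamma})$. Otherwise
  $p\leq3$, and we may assume $r>6$. Then $p=2$ and
  $\Ce_{\bG^\varphi}(\gamma)\cong\Sp_{2r_\gamma}(2)$
  \cite[Proposition~4.9.2]{gls}. An irreducible element $y$ of order
  $2^{r_\gamma}+1$ gives $c=2^{r_\gamma}+1$.
\end{proof}

\section{Solvability}
We first collect what has been found about simple groups.

\begin{notat}
  For a positive integer $n$, put
  \[ \beta(n)=\begin{cases}
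       4/3 & \text{if } 4\mid n,\\
       3/2 & \text{if } 4\nmid n \text{ and } 3\mid n,\\
       2   & \text{if } \gcd(n,12)=2,\\
       7/3 & \text{if } \gcd(n,12)=1.
     \end{cases} \]
  Note that $\beta(m)\geq\beta(n)$ when $m$ divides $n$. For a simple
  group $S=S_F$ we define $\rho$ as follows. If $F$ is not a power of
  $\varphi$, then $\rho$ is the number of orbits of $F$ on the nodes of
  the Dynkin diagram. If $F=\varphi^n$, then $\rho$ is the least
  $r_\gamma$ for $\gamma\in\Gamma$ of order prime to $n$. For instance,
  $\PSL_m(p^n)$ has $\rho=\lfloor m/2\rfloor$ for odd $n$ and
  $\rho=m-1$ for even $n$.
\end{notat}

\begin{thm}\label{simple}
  Let $S$ be a nonabelian finite simple group.
  \begin{enumthm}
  \item We have
    \[ \mu(S)=\begin{cases}
         4/3 & \text{if } S\cong\PSL_3(4^n)\text{ or }\PSU_3(2^{2n+1}),\\
         3/2 & \text{if } S\cong\PSL_2(3^n),\\
         2   & \text{if } S\cong\PSL_2(2^n)\text{ or }\PSL_2(5^n),
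       \end{cases} \]
    and $\mu(S)\geq7/3$ for all other $S$.
  \item If $x\in\aut S$ has order $n$, then $\delta(x)\leq1/\beta(n)$.
  \item Some coset of $S$ meets only two classes of $\aut S$ if and
    only if $S\cong\PSL_2(3^n)$. Both classes then have density $1/2$.
  \item For $n\geq7$ we have $\mu(\Alt(n))=(n-1)/2$. For $S=S_F$, the
    number $\mu(S)$ is bounded above in terms of $p^r$, and
    \[ \mu(S)=p^{(1+o(1))\rho}\qquad\text{as } p^r\to\infty, \]
    uniformly in the size of the field.
  \end{enumthm}
\end{thm}
\begin{proof}
  The least order of a centralizer in $\Sym(n)$ is $n-1$, so
  $\mu(\Alt(n))=(n-1)/2\geq3$ for $n\geq7$. If $S$ is sporadic or the
  Tits group, then $\abs{\out S}\leq2$, and all centralizers in
  $\aut S$ have order at least $5$ \cite{atlas}. So $\mu(S)\geq5/2$. By
  the classification of finite simple groups, we may now assume that
  $S=S_F$.

  Suppose that $\delta(x)>3/7$, and lift $x$ to $\Ce_{\bG A}(F)$. By
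  Lemma~\ref{reduce}(i) and Propositions~\ref{descent} and~\ref{list},
  $(F,x)$ is equivalent to a pair $(F_0,v)$ from Example~\ref{table},
  with the same density and distribution. Moreover $F$ is a power of
  $F_0$, and the order of $v$ divides that of the automorphism $x$.
  Conversely, by Lemma~\ref{reduce}(ii), each row of the table occurs
  for every power $F$ of the corresponding $F_0$. Assertions (i)--(iii)
  can now be read off from the table.

  For~(iv), write $F=F_0^n\gamma$ with $F_0\in\{\varphi,\psi\}$ and
  $\gamma\in\Gamma$. Lemma~\ref{reduce}(ii), applied to $(F_0,\gamma)$,
  gives $\mu(S)\leq\abs{\bG^{F_0}}$, which is bounded in terms of
  $p^r$. Now let $p^r$ be large, so that
  $A=\gen{\varphi}\times\Gamma$. By the definition of $\rho$ we can
  write $F=\varphi^n\gamma^j$ with $r_\gamma=\rho$ and $\gcd(n,j)=1$:
  take $j=1$ in the twisted case, and let $j$ be the order of $\gamma$
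  otherwise. Lemma~\ref{reduce}(ii) and Proposition~\ref{asym}(ii)
  yield $\mu(S)=O(p^\rho)$.

  For the lower bound, let $(F,x)$ be equivalent to a reduced pair
  $(F_0,v)$ with $v\in\bG\gamma$ and $\deg F_0=f$. By
  Proposition~\ref{asym}(i), it suffices to show that
  $fr_\gamma\geq\rho$. If $\gamma=1$ or $f\geq2$, then
  $fr_\gamma\geq r\geq\rho$. Otherwise $\gamma$ has prime order, and
  $\gen{\varphi}\times\gen{\gamma}$ contains $\gen{F}$ with cyclic
  quotient. So either $F$ is twisted by a generator of $\gen{\gamma}$,
  or $F=\varphi^n$ with $n$ prime to the order of $\gamma$. In both
  cases $r_\gamma\geq\rho$.
\end{proof}

The passage to chief factors is essentially that of
Bors~\cite[Sections~2.2 and~2.3]{bors}. A conditioning argument takes
the place of his estimate for multinomial probabilities.

\begin{lem}\label{chief}
  Let $N\cong S^m$ with $S$ nonabelian simple, and let $x\in G$ have
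  $t$ orbits on the simple factors of $N$, of lengths $n_1,\dots,n_t$.
  Let $x_i\in\aut S$ be induced by $x^{n_i}$ on a factor in the $i$th
  orbit. Then
  \[ \delta(G,N,x)\leq\max_i\delta(x_i). \]
  If $xN$ meets at most two classes of $G$, then $t=1$ and $x_1S$ meets
  exactly two classes of $\aut S$.
\end{lem}
\begin{proof}
  The class of $x_i$ in $\aut S$ depends neither on the chosen factor
  nor on its identification with $S$. Let $M(x)$ be the multiset of
  these $t$ classes. Then $M$ is constant on conjugacy classes of $G$.

  Choose $g\in N$ uniformly at random and put $y=xg$. Then $y$ has the
  same orbits as $x$, and
  $y^{n_i}=x^{n_i}g^{x^{n_i-1}}\cdots g^xg$. So $y_1,\dots,y_t$ are
  independent, and $y_i$ is uniformly distributed on $x_iS$. Once
  $y_2,\dots,y_t$ are given, the equation $M(y)=M(x)$ allows at most
  one class for $y_1$, and this is the class of some $x_i$. The
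  probability that $y_1$ lies in that class is $0$ or $\delta(x_i)$.
  This proves the inequality.

  By Theorem~\ref{simple}(i), each $x_iS$ meets at least two classes.
  If $t\geq2$, or if $x_1S$ meets three classes, then $M$ takes at
  least three values on $xN$.
\end{proof}

\begin{thm}\label{main}
  Let $S_1^{m_1},\dots,S_k^{m_k}$ be the nonabelian factors in a
  $G$-chief series of $N$, with $S_i$ simple, and let $x\in G$ have
  order $n$. Then
  \[ \frac{\abs{\Ce_G(x)}}{\abs{\Ce_{G/N}(xN)}}
     \geq\prod_{i=1}^k\mu(S_i)\geq\Bigl(\frac43\Bigr)^k
     \qquad\text{and}\qquad
     \frac{\abs{\Ce_G(x)}}{\abs{\Ce_{G/N}(xN)}}\geq\beta(n)^k. \]
  In particular:
  \begin{enumthm}
  \item If more than three quarters of the elements of some coset of
        $N$ are conjugate in $G$, then $N$ is solvable.
  \item If $\abs{\Ce_G(a)}<\frac43\abs{G:G'}$ for some $a\in G$, then
        $G$ is solvable.
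  \end{enumthm}
  The bound $\prod\mu(S_i)$ is attained for every list
  $S_1,\dots,S_k$. The bound $\beta(n)^k$ is attained with $N=G'$ for
  every $k$ and each of the four values of $\beta$.
\end{thm}
\begin{proof}
  By~\eqref{mult}, $\delta(G,N,x)$ is the product of the numbers
  $\delta(G/L,K/L,xL)$, where $K/L$ runs through the factors of the
  chief series. An abelian factor contributes at most $1$. By
  Lemma~\ref{chief}, the factor $S_i^{m_i}$ contributes at most
  $\delta(y)$ for some $y\in\aut S_i$ of order dividing $n$. The
  inequalities now follow from Theorem~\ref{simple}(i) and~(ii).

  For equality in the first bound, take $G=\prod\aut S_i$ and
  $N=\prod S_i$, and let each component of $x$ have the largest
  possible density. For the other bound, take direct powers of the
  groups in Example~\ref{sharp}.
\end{proof}

\begin{cor}
  Suppose that $\delta(G,N,x)\geq1/t$; for $N=G'$ this means
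  $\abs{\Ce_G(x)}\leq t\abs{G:G'}$. Then $k\leq\log t/\log(4/3)$. The
  alternating groups among the $S_i$ have degree at most
  $\max(6,2t+1)$, and those of Lie type satisfy
  $p^\rho\leq t^{1+o(1)}$ as $t\to\infty$. If $t<7/3$, then $k\leq2$
  and every $S_i$ is one of the groups displayed in
  Theorem~\ref{simple}\textup{(i)}.
\end{cor}
\begin{proof}
  Combine Theorems~\ref{simple} and~\ref{main}, noting that
  $(4/3)^3>7/3$.
\end{proof}

By Examples~\ref{prod} and~\ref{family}, neither the multiplicities
$m_i$ nor the sizes of the fields can be bounded, even for $t=4/3$.

Beltr\'an~\cite{bel} considered cosets that lie in the union of two
classes. He showed that the nonabelian chief factors in $N$ are then
powers of groups of Lie type in odd characteristic. We can say exactly
which groups occur.

\begin{cor}
  Suppose that $N$ is not solvable and $xN$ lies in the union of two
  classes of $G$. Then a $G$-chief series of $N$ has exactly one
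  nonabelian factor. It is isomorphic to $\PSL_2(3^n)^m$, and $x$
  permutes its simple factors transitively. All $n\geq2$ and $m\geq1$
  occur.
\end{cor}
\begin{proof}
  By Lemma~\ref{chief} and Theorem~\ref{simple}(iii), every nonabelian
  factor has the stated form and contributes at most $1/2$ to the
  density of any element of $xN$. One of the two classes has density
  at least $1/2$, so there is only one such factor. Conversely, let
  $S=\PSL_2(3^n)$, and let $aS$ meet only two classes of $\aut S$. Then
  we can take $G=\aut S\wr\gen{z}$ with an $m$-cycle $z$, $N=S^m$ and
  $x=(a,1,\dots,1)z$.
\end{proof}

Guralnick and Navarro~\cite{gn} applied their theorem to classes whose
square is again a class. The idea of using Freiman's theorem on sets
of small doubling in such questions is due to R.~D.~Camina~\cite{cam}.

\begin{cor}
  If $K$ is a conjugacy class of $G$ with $\abs{K^2}<\frac43\abs{K}$,
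  then $\gen{K}$ is solvable. The constant $\frac43$ is best possible.
\end{cor}
\begin{proof}
  Freiman's theorem~\cite{fre} states that if
  $\abs{K^2}<\frac32\abs{K}$, then $N=K^{-1}K$ is a subgroup of order
  $\abs{K^2}$. Here $N$ is normal in $G$, and $K\subseteq xN$ for
  $x\in K$. So $\delta(G,N,x)>3/4$, and $\gen{K}=N\gen{x}$ is solvable
  by Theorem~\ref{main}. In Example~\ref{family}, the class $K=x^G$
  fills three quarters of $xS_F$. There $K^2=x^2S_F$ has
  $\frac43\abs{K}$ elements, and $\gen{K}$ contains $S_F$.
\end{proof}

For the groups of Lie type not displayed in Theorem~\ref{simple}(i),
we have determined $\mu(S)$ only asymptotically. By
Theorem~\ref{main}, any exact value of $\mu(S)$ gives at once the best
bound for all cosets of normal subgroups with $S$ as a composition
factor, so it would be of interest to know more of them.

\end{document}
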